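\documentclass[oneside,12pt]{amsart}
\usepackage[a4paper,top=3cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage{amssymb,amsmath,mathrsfs,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shR}{\mathscr{R}}
\newcommand{\MK}{\mathscr{M}_{\mathrm{K3}}}
\newcommand{\ME}{\mathscr{M}_{\mathrm{Enr}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PPP}{\mathfrak{P}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
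\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rd}{rd}

\begin{document}

\title[K3 surfaces over small number fields]{K3 surfaces over the number fields of discriminant at most thirty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which number fields of absolute discriminant at most thirty carry a K3 surface with good reduction everywhere. The smallest one is $\QQ(\sqrt{-7})$, where the surface is unique, and the smallest real one is $\QQ(\sqrt{21})$. We also show that such surfaces exist over a positive proportion of all quadratic fields and of all cubic fields. The constructions use twisted Kummer surfaces and explicit simultaneous resolutions. The non-existence results come from Fontaine's ramification bound, applied to a twist of the Kuga--Satake representation, and from the action of Frobenius on supersingular reductions.
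\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Few smooth proper schemes over rings of integers are known, see \cite{BMP} for a survey. For the stack $\MK$ of K3 surfaces, whose objects are smooth proper algebraic spaces with K3 fibers, the basic question is \emph{for which number fields $F$ the category $\MK(\O_F)$ is non-empty}. By the work of Abrashkin \cite{Abr} and Fontaine \cite{Fo93}, it is empty for $\QQ$, $\QQ(\sqrt{-1})$, $\QQ(\sqrt{-3})$ and $\QQ(\sqrt5)$. In the other direction, Sch\"utt found integral models of Enriques surfaces and their K3 covers over number fields of degree two, three and higher (\cite{Schuett}, Section 11). Schr\"oer \cite{Schroeer} developed Kummer constructions in families. He showed that $\MK(\O_F)$ is non-empty for the quadratic fields of discriminant $d_F\in\{28,41,65\}$, and for the Galois closures of cubic fields of discriminant $-3f^2$ with $f$ even.

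Our first main result closes the gap between the positive and the negative results.

\begin{maintheorem}
(See Thm.\ \ref{classification})
Let $F$ be a number field with $|d_F|\leq 30$. Then $\MK(\O_F)$ is non-empty if and only if $F$ is quadratic and
$$
d_F\in\{-7,\,-15,\,-20,\,21,\,-24,\,24,\,28,\,29\}.
$$
\end{maintheorem}

Besides the four fields already excluded, there is thus no K3 surface over the integers of the quadratic fields of discriminant $-8$, $8$, $-11$, $12$, $13$, $17$, $-19$, $-23$, nor over those of the cubic field of discriminant $-23$. The answer differs from the one for abelian varieties. Schoof showed that there are no non-zero abelian schemes over the integers of $\QQ(\zeta_7)\supset\QQ(\sqrt{-7})$, or of the real quadratic fields with $d_F\leq 21$ (\cite{Sch03} and \cite{Sch25}). Over the smallest possible field we find all K3 surfaces:

\begin{maintheorem}
(See Thm.\ \ref{uniqueness})
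Up to isomorphism, there is exactly one K3 surface over $\QQ(\sqrt{-7})$ with good reduction everywhere. It is the Kummer surface of $E\times E$, where $E$ has invariant $j=-3375$.
\end{maintheorem}

The fields in question are also far more numerous than the known examples suggest. Write $\ME$ for the stack of Enriques surfaces.

\begin{maintheorem}
(See Thm.\ \ref{ramification criterion} and \ref{abundance})
There is a smooth projective family of K3 surfaces over $\O_F$ in each of the following cases:
\begin{enumerate}
\item For some $m\in\{7,15,41,65\}$, all primes of $F$ dividing $m$ have even ramification index. In this case $\ME(\O_F)$ is non-empty as well.
\item All primes of $F$ dividing $43$ have ramification index divisible by three.
\end{enumerate}
Such families exist for more than $18.9$ percent of all quadratic fields, for a positive proportion of all cubic fields, and for infinitely many fields of each signature other than that of $\QQ$.
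\end{maintheorem}

Theorem C rests on the observation that a Kummer surface does not see quadratic twists. It therefore suffices that the abelian surface has good reduction after a twist \emph{depending on the prime}. In characteristic two we use the resolution of Lazda and Skorobogatov \cite{LS}. The discriminants $-20$, $\pm24$ and $29$ are treated with elliptic K3 surfaces, and there we only obtain algebraic spaces.

For the non-existence we adapt the method of Abrashkin, Fontaine \cite{Fo85} and Schoof, recently extended by Brumer and Kramer \cite{BK}. Their theorems cannot be applied directly, because the Kuga--Satake variety need not have a model over $F$ with good reduction. Instead we lift the projective Kuga--Satake representation, accepting scalar ramification at odd primes. This ramification disappears in characteristic two, where Fontaine's bound applies. Over some imaginary quadratic fields, singular K3 surfaces survive this test. We exclude them by finding a $(-2)$-class in a supersingular reduction that is negated by Frobenius, an obstruction of the kind discovered by Liedtke and Matsumoto \cite{LM}.

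All results are unconditional. We do not determine all quadratic fields with $\MK(\O_F)\neq\varnothing$. Our non-existence argument stops at $d_F=-31$, where $4\sqrt{31}\approx22.27$ is too close to the limit $22.38$ of the discriminant bounds we use.

\section{Simultaneous resolutions}
\label{resolutions}

In this section we collect the local tools for our constructions. Let $S=\Spec(\O_F)$. A smooth proper algebraic space over $S$ whose generic fiber is a K3 surface belongs to $\MK(\O_F)$, because all fibers have trivial dualizing sheaf and $b_2=22$. We then say that the generic fiber has \emph{good reduction everywhere}.

Let $V\to S$ be a proper flat family of surfaces with isolated singularities, such that $V_F$ has only rational double points. Call a closed point $v\in V$ \emph{resolvable} if there is a proper modification of $\Spec(\O^h_{V,v})$ that is essentially smooth over $S$, is an isomorphism over the smooth locus, and induces the minimal resolution over $F$.

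If all closed points are resolvable, the minimal resolution of $V_F$ extends to a smooth proper algebraic space over $S$. Indeed, it spreads out to a simultaneous resolution over the complement of finitely many closed points of $V$. The local modifications at these points are defined over elementary \'etale neighborhoods, and glue with it by \'etale descent. In the same way, we may test resolvability after a blowing-up whose center lies in the singular locus or is a Weil divisor, provided its generic fiber is dominated by the minimal resolution.

\begin{lemma}
\label{equisingular}
Blowing-up a section that meets both fibers in rational double points commutes with passing to the fibers. If a singular point of $V_F$ of type $A_n$, $E_6$ or $E_7$ specializes to a point $v$ of the same type, then $v$ is resolvable.
\end{lemma}

\proof
Along such a section, $V$ is a hypersurface that has multiplicity two in both fibers, which gives the first assertion (compare \cite{LS}, Proposition 4.1). For the second, blow up singular sections repeatedly. For $A_n$ and $E_6$, each step leaves at most one singular point, of the same type in both fibers. For $E_7$ all centers are rational, because the dual graph has no symmetry, and seven steps exhaust the exceptional curves in both fibers.
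\qed

\medskip
Let $R$ be the henselization of $\O_F$ at a prime, or a finite unramified extension thereof. Suppose $V$ is given near $v$ by $\Phi(x_1,x_2,t)=0$, where the reduction of $\Phi(x_1,x_2,0)$ has a node at the origin. The two tangent directions define a quadratic \'etale $R$-algebra $R'$. We call the node \emph{split} if $R'=R\times R$.

As a function of $x_1,x_2$, the series $\Phi$ has a unique critical point near the origin. Write $h(t)$ for the critical value, and assume that its reduction has finite order $m$. Then $h$ is a unit times a monic polynomial $P\in R[t]$ with reduction $t^m$, which we call the \emph{critical polynomial}.

\begin{lemma}
\label{palindrome}
The point $v$ is resolvable in each of the following cases:
\begin{enumerate}
\item The node is split, and $P$ is a product of linear factors over $R$.
\item The node is non-split, and $P=\prod_{i=1}^m(t-t_i)$ over $R'$ with $\bar t_i=t_{m+1-i}$.
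\end{enumerate}
\end{lemma}

\proof
After moving the critical point to the origin, $\Phi-h$ is a non-degenerate quadratic form in $x_1,x_2$ with coefficients in a henselian local ring with finite residue field. It is therefore equivalent to any unit multiple of the norm form of $R'$. Over $R'$ the equation thus becomes $ab=\prod(t-t_i)$, with conjugate coordinates $a,b$.

Set $\xi_k=a/\prod_{i\leq k}(t-t_i)$. The closure of the graph of $(\xi_1,\ldots,\xi_{m-1})$ is Brieskorn's simultaneous resolution, covered by the affine planes with coordinates $\xi_{k-1},\xi_k^{-1}$, $1\leq k\leq m$. This settles (i). In case (ii) we have $\bar\xi_k=\xi_{m-k}^{-1}$, so the resolution descends to $R$.
\qed

\medskip
We shall locate the roots of $P$ by approximation. Write $\val$ for the valuation.

\begin{lemma}
\label{approximation}
\begin{enumerate}
\item If $\partial_{x_1}\Phi$ and $\partial_{x_2}\Phi$ have valuation $\geq c$ at a point $(a_1,a_2,a)$ specializing to $v$, then $\val(h(a)-\Phi(a_1,a_2,a))\geq 2c$.
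\item Let $P$ be monic of degree $m$ over a complete valued field $L$, and let $a_1,\ldots,a_m\in L$ be distinct. Set $\delta_i=\val P(a_i)-\sum_{j\neq i}\val(a_i-a_j)$. If $\delta_i>\val(a_i-a_j)$ for all $i\neq j$, then $P$ has roots $t_i\in L$ with $\val(t_i-a_i)=\delta_i$.
\end{enumerate}
\end{lemma}

\proof
By Hensel's Lemma, the critical point is congruent to $(a_1,a_2)$ up to valuation $c$, and (i) follows by Taylor expansion. For (ii) write $P/\prod(t-a_j)=1+\sum c_j/(t-a_j)$, so that $\val(c_j)=\delta_j$. The map $t\mapsto a_i-c_i/(1+\sum_{j\neq i}c_j/(t-a_j))$ is a contraction of the disc $\val(t-a_i)\geq\delta_i$, and its fixed point is the desired root.
\qed

\section{Kummer surfaces and quadratic twists}
\label{kummer}

The goal of this section is Theorem C. We start with a global version of the construction in \cite{LS}.

\begin{proposition}
\label{twisted kummer}
Let $A$ be an abelian surface over $F$, and $Z\subset A[2]$ a subgroup scheme of order four. Suppose that for each prime $\pp$ some quadratic twist of $A$ has good reduction at $\pp$. For $\pp\mid 2$, suppose that this reduction is ordinary and that $Z(\bar F)$ injects into it. Then the Kummer surface of $A$ extends to a smooth projective family $X\to S$.
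\end{proposition}

\proof
Cover $S$ by open sets $U_i$ over which some twist extends to an abelian scheme $A_i$. On $U_i\cap U_j$ the two twists differ by an unramified character, so the quotients $A_i/\{\pm1\}$ are canonically isomorphic there. They glue to a proper flat scheme $V\to S$. A rigidified symmetric ample sheaf on $A$ induces ample sheaves on the $A_i$, and their norms glue. Hence $V$ is projective.

The fibers of $V$ are the quotients of the fibers (\cite{LS}, Proposition 4.6). Geometrically they have sixteen $A_1$-points in characteristic $p\neq2$, and four $D_4$-points at the images of the $2$-torsion points for $p=2$ \cite{Katsura}. By assumption, the closure of the image of $Z$ is \'etale of degree four over $S$ and passes through these $D_4$-points. Blow it up. By Lemma \ref{equisingular}, every geometric fiber now has exactly twelve singular points, all of type $A_1$.

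After a finite extension of the base, the twelve generic nodes extend to sections. No two of them meet in a closed fiber, because blowing-up one of them makes that fiber smooth over the point in question. So the closure of the generic nodes is \'etale of degree twelve, and blowing it up yields $X$.
\qed

\medskip
The curves that we feed into this construction have the form
\begin{equation}
\label{curve}
E:\quad y^2+xy=x^3+a_2x^2+a_4x,\qquad \Delta=a_4^2\left((1+4a_2)^2-64a_4\right),
\end{equation}
with the point $\zeta=(0,0)$ of order two. At a prime over $2$ where $a_2$ is integral and $a_4$ is a unit, the reduction is good and ordinary, and $\zeta$ stays non-zero. Suppose that at an odd prime $a_2$ is integral and $\val(a_4)=-2n<0$. Then the twist $y^2=x^3+\pi^n(a_2+\frac14)x^2+\pi^{2n}a_4x$ by a power of the uniformizer has good reduction.

\begin{theorem}
\label{ramification criterion}
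There is a smooth projective family of K3 surfaces over $\O_F$ in each of the following cases:
\begin{enumerate}
\item There is a unit $h\in\O_F^\times$ such that $h+64$ generates the square of an ideal.
\item For some $m\in\{7,15,41,65\}$, all primes dividing $m$ have even ramification index.
\item All primes dividing $43$ have ramification index divisible by three.
\end{enumerate}
In the first two cases we also have $\ME(\O_F)\neq\varnothing$.
\end{theorem}

\proof
For (i), take $a_2=0$ and $a_4=1/(h+64)$. Then $\Delta=h/(h+64)^3$ and $j=(h+16)^3/h$. By the preceding remarks, Proposition \ref{twisted kummer} applies to $A=E\times E$ and $Z=\langle\zeta\rangle\times\langle\zeta\rangle$. The units $h=-1$ and $h=1$ give (ii) for $m=7$ and $m=65$.

For $m=41$, take $h=-32-5\sqrt{41}$. Then $h$ and $h+64$ are units, so $E$ has good reduction everywhere over $k=\QQ(\sqrt{41})$; compare \cite{Comalada}. For $m=15$, let $k=\QQ(\sqrt5)$ and $\varphi=(1+\sqrt5)/2$, and take $a_2=-\varphi^{-1}$ and $a_4=1/(3\varphi^2)$. From $3(\varphi-4)^2-64=-\varphi^8$ we get $\Delta=-\varphi^2/27$.

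In both cases, $F'=F\otimes k$ is unramified over $F$ at all finite primes, by Abhyankar's Lemma. Let $A$ be the Weil restriction of $E_{F'}$ to $F$, and $Z$ that of $\langle\zeta\rangle$. For $m=15$ and $\pp\mid3$, the twisting element $\pi^n$ can be taken in $F$, so it works at all primes of $F'$ over $\pp$ at once. Again Proposition \ref{twisted kummer} applies.

In all these cases $A$ becomes a product $E\times E'$ over an \'etale cover of degree at most two. Consider the Lieberman involution $(x,x')\mapsto(x+\zeta,-x'+\zeta')$, as in \cite{Schroeer}, Section 7. Up to sign it commutes with the sign involution and with the exchange of factors. It therefore acts on $V$, and it preserves both centers of blowing-up. It fixes no geometric point of $V$, because $\zeta$ and $\zeta'$ are non-zero in all fibers. So it acts freely on $X$, and the quotient is a family of Enriques surfaces.

For (iii), use $43^2-1728=11^2$ and the curve
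$$
E:\quad y^2+xy=x^3-\tfrac{36}{121}x-\tfrac1{121},\qquad j=43^2,\qquad\Delta=43^4/11^6.
$$
It has good reduction outside $11$ and $43$, and is ordinary at $2$. At the primes of $F$ over $11$ and $43$, the invariant $j$ is integral and $6\mid\val(\Delta)$, so a quadratic twist has good reduction. Since $\Delta$ is a square, the Galois action on $E[2]$ commutes with an automorphism $\omega$ of order three. Let $Z\subset E[2]\times E[2]$ be its graph. At a prime over $2$, the kernel of reduction in $E[2]$ is a line, which is moved by $\omega$. So $Z$ injects into the reduction of $E\times E$, and Proposition \ref{twisted kummer} applies.
\qed

\begin{theorem}
\label{abundance}
Ordered by discriminant, the fields to which Theorem \ref{ramification criterion} applies have lower density at least $3049/16128$ among quadratic fields, and at least $1/1893$ among cubic fields. They include infinitely many fields of each signature $(r_1,r_2)\neq(1,0)$.
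\end{theorem}

\proof
A quadratic field is ramified at $p$ with probability $1/(p+1)$, independently for finitely many $p$. So the density in case (ii) is
$$
1-\tfrac78\cdot\tfrac{41}{42}\cdot\left(1-\tfrac16\left(1-\tfrac34\cdot\tfrac{13}{14}\right)\right)=\tfrac{3049}{16128}.
$$
The cubic fields that are totally ramified at $p=43$ have density $1/(p^2+p+1)$ \cite{DH}.

Let $n=r_1+2r_2$. If $n$ is even, or $n=3$, weak approximation gives infinitely many fields of the given signature that are totally ramified at $7$, or at $43$, respectively. For odd $n\geq5$ we use polynomials with prescribed unit values, compare \cite{Schuett}, Corollary 11.7. If $r_1\geq3$, choose a monic separable $g\in\ZZ[T]$ of degree $n-1$ with exactly $r_1-1$ real roots, among them $0$ and $-64$. If $r_1=1$, take $g=T^2(T+64)^2(T^2+1)^{(n-5)/2}$.

For large $a\in\ZZ$, the polynomial $g(T)(T+a)+1$ has exactly $r_1$ real roots. By Hilbert's Irreducibility Theorem it is irreducible for infinitely many such $a$. For each root $h$, both $h$ and $h+64$ are units. By Siegel's theorem on unit equations, each field contains only finitely many such $h$, so infinitely many fields occur.
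\qed

\section{Four elliptic K3 surfaces}
\label{elliptic}

We now treat the discriminants $-20$, $\pm24$ and $29$. For the first three, consider the Weierstra\ss{} fibration over $\PP^1$ given by
\begin{equation}
\label{family}
uy^2=x^3+bQ^2x^2+Q^3(cQ+s^2)x,
\end{equation}
with the following data. Here $Q(s)$ is viewed as a binary quadratic form, so $s-1$ has a second zero at infinity.
$$
\begin{array}{rllll}
\toprule
d_F&u&b&c&Q\\
\midrule
-20&1&8&16&s-1\\
24&1&4&0&s-1\\
-24&3&12&0&s^2-3s+3\\
\bottomrule
\end{array}
$$
The coefficients have degrees four and eight, and we shall see that the generic fiber has only rational double points. So its minimal resolution is a K3 surface.

\begin{proposition}
\label{three surfaces}
These three K3 surfaces have good reduction everywhere over the respective quadratic fields.
\end{proposition}

\proof
We check that all closed points are resolvable, in four steps. The prime over $3$ for $d_F=-24$ requires another model, and is deferred to Step 2. At all other primes $u$ and $Q(0)$ are units and $Q$ is separable. Over the zeros of $Q$ we then have $E_7$-points in every characteristic, which are covered by Lemma \ref{equisingular}. Elsewhere the equation can be written as
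$$
uy^2=x(x^2+bx+c+w),\qquad w=s^2/Q.
$$
The differential $dw$ vanishes only at $s=0$ and $s=2$, where $w=0$ and $w=4$.

\medskip
\textbf{Step 1.} \emph{Characteristic $p\neq2$.} A singular point has either $x=c+w=0$, or $dw=0$ and $b^2=4(c+w)$. For $d_F=-24$ this gives one $A_3$-point, at the origin. For $d_F=24$ there is in addition an $A_1$-point at $(x,s)=(-2,2)$. For $d_F=-20$ and $p\neq5$ there are three $A_1$-points, namely $(x,s)=(-4,0)$ and $(0,s_i)$, where $s_i=-8\pm4\sqrt5$ are the roots of $w+16$. Lemma \ref{equisingular} applies to all of them.

For $d_F=-20$ and $p=5$, the last two points collide. The critical value with respect to $x,y$ is a unit times $(w+16)^2$, so $P=(s-s_1)^2(s-s_2)^2$. Since $\sqrt5\in\QQ_5(\sqrt{-5})$, Lemma \ref{palindrome} applies with the ordering $s_1,s_2,s_2,s_1$, whether or not the node is split.

\medskip
\textbf{Step 2.} \emph{The case $d_F=-24$ and $p=3$.} Let $\pi=\sqrt{-6}$. Substituting $\pi s$ for $s$ and $2y/\pi$ for $y$ gives
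$$
-2y^2=x^3+12x^2-2s^2x/Q',\qquad Q'=1-\pi s-2s^2.
$$
The form $Q'$ has discriminant $2$, and we use the corresponding Weierstra\ss{} model near this prime. Besides the $E_7$-points, only the origin is singular. Blow up $x=y=s=0$. The singular points lie in the chart $x=sz$, $y=sy_1$, with equation
$$
-2(y_1^2+6z^2)=sz(z^2-2/Q').
$$
At $z=0$ we have an $A_1$-point in both fibers. At $z^2=2$, the functions $\alpha=-s/(2z)$, $\beta=z^2-2/Q'$ and $\eta=y_1/z$ are coordinates. The equation becomes $\alpha\beta=(\eta-\pi)(\eta+\pi)$, so Lemma \ref{palindrome} applies.

\medskip
\textbf{Step 3.} \emph{The case $d_F=\pm24$ and $p=2$.} Normalize $\val(2)=1$. The closed fiber is $y^2=x^3+wx$, and only its origin is singular. Recall $b=4u$, and blow up $x=y=s=0$. The singular points again lie in the chart $x=sz$, $y=sy_1$, with equation $uy_1^2=sz^3+4uz^2+sz/Q$. They occur at $z=0$ and $z=1$, and the former is an $A_1$-point in both fibers. Near the latter, set $\eta=y_1/z$. Then
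$$
u(\eta-2)(\eta+2)=s\psi,\qquad \psi=z+1/(Qz).
$$
Blow up the Weil divisor $s=\eta-2=0$. The chart $s=\kappa'(\eta-2)$ is smooth along $\kappa'=0$. The chart $\eta-2=s\kappa$ has the equation
$$
\Phi=z+1/(Qz)-u\kappa(s\kappa+4)=0.
$$
With $z'=z-1$, we have modulo $2$
$$
\Phi\equiv z'^2+sz'+\epsilon s^2+(\kappa-1)^2s+(\text{terms of degree}\geq3\text{ in }s,z'),
$$
where $\epsilon=1$ for $d_F=24$ and $\epsilon=0$ for $d_F=-24$. So only the point $\kappa=1$ is singular. Its node in the variables $s,z$ is non-split for $d_F=24$ and split for $d_F=-24$, and the critical polynomial $P(\kappa)$ has degree four.

In both cases $Q(2)=1$ and $\frac{dQ}{ds}(2)=1$. At the point $s=2$, $z=-1/(u\kappa^2)$ we therefore get
\begin{equation}
\label{test point}
\partial_s\Phi=0,\qquad\partial_z\Phi=1-u^2\kappa^4,\qquad
\Phi=-\frac{3u^2\kappa^4+4u^2\kappa^3+1}{u\kappa^2}.
\end{equation}

Suppose $d_F=24$. The numerator is $(\kappa+1)^2(3\kappa^2-2\kappa+1)$. For $\kappa=-1$, the function $\Phi$ and all three partial derivatives vanish, so $P=(\kappa+1)^2P_1$. For $a=(1\pm\sqrt{-2})/3$ we have $\Phi=0$ and $\val(1-a^4)=5/2$. Lemma \ref{approximation} gives $\val P(a)\geq5$, hence $\val P_1(a)\geq4$. The two values of $a$ differ by an element of valuation $3/2$. By the same lemma, $P_1$ has conjugate roots $\beta,\bar\beta$ generating $\QQ_2(\sqrt{-2})$. Now $\QQ_2(\sqrt6,\sqrt{-2})=\QQ_2(\sqrt6,\sqrt{-3})$ is the unramified quadratic extension of $F_\pp$. So Lemma \ref{palindrome} applies with the ordering $\beta,-1,-1,\bar\beta$.

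Suppose $d_F=-24$, and set $k=3\kappa$. Up to units, $\partial_z\Phi$ in \eqref{test point} equals $9-k^4$, and $\Phi$ equals
$$
k^4+4k^3+3=(k+1)(k+5)\left((k-1)^2+6\right)-32(k+1).
$$
For $k=-1$ and $k=-5$ we get $\val(9-k^4)=3$, hence $\val P\geq6$. For $k=1\pm\sqrt{-6}$ we get $\val(9-k^4)=5/2$, hence $\val P\geq5$. The first two numbers differ by valuation $2$, the last two by $3/2$, and the mixed differences have valuation $1/2$. In Lemma \ref{approximation} we thus have $\delta_i\geq3$ for the first two and $\delta_i\geq5/2$ for the last two. So $P$ splits over $F_\pp=\QQ_2(\sqrt{-6})$, and Lemma \ref{palindrome} applies.

\medskip
\textbf{Step 4.} \emph{The case $d_F=-20$ and $p=2$.} Again only the origin is singular. The equation is $y^2=x((x+4)^2+s^2/Q)$, and we blow up $x+4=y=s=0$. The singular points lie in the chart $x+4=sz$, $y=s\eta$, with equation
$$
\eta^2=AB,\qquad A=sz-4,\quad B=z^2+1/(s-1).
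$$
They occur at $z=0$ and $z=1$.

At $z=0$ the function $AB$ has a split node, and $P=\eta^2-c_0$, where $c_0$ is the critical value of $AB$. At $(s,z)=(0,4)$, this function takes the value $-60$ and has gradient $(64,-32)$. Thus $c_0\equiv-60$ modulo $2^{10}$, which is a square in $\ZZ_2$. So this point is resolvable.

At $z=1$, blow up the complete intersection $\eta=A=B=0$, whose generic fiber consists of the two remaining nodes. The chart $A=\kappa'^2B$ is smooth along $\kappa'=0$. The other chart is $\Phi=B-\lambda A=0$ with $\lambda=\kappa^2$. Modulo $2$ we have $\Phi\equiv z'^2+sz'+s^2+(\lambda-1)s+\ldots$. So only $\kappa=1$ is singular, the node is non-split, and $P=P_0(\kappa^2)$ with $P_0\in\ZZ_2[\lambda]$ of degree two. We compute:
$$
\begin{array}{llll}
\toprule
(s,z,\lambda)&\Phi&\partial_s\Phi&\partial_z\Phi\\
\midrule
(2,1,-1)&0&0&4\\
(2,-1,-3)&-16&-4&4\\
\bottomrule
\end{array}
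$$
By Lemma \ref{approximation}, the roots of $P_0$ lie in $\ZZ_2$ and satisfy $\lambda_1\equiv-1$ and $\lambda_2\equiv-3$ modulo $8$. Each of $\sqrt{\lambda_1}$, $\sqrt{\lambda_2}$ generates the unramified quadratic extension of $F_\pp=\QQ_2(\sqrt{-5})$. So Lemma \ref{palindrome} applies with the ordering $\sqrt{\lambda_1},\sqrt{\lambda_2},-\sqrt{\lambda_2},-\sqrt{\lambda_1}$.
\qed

\medskip
The last example is modeled on Tate's elliptic curve $y^2+xy+\varepsilon^2y=x^3$, where $\varepsilon=(5+\sqrt{29})/2$.

\begin{proposition}
\label{twenty-nine}
For $\nu=-\varepsilon^6$, the K3 surface given by $y^2+txy+\nu t^2(1+t)^2y=x^3$ has good reduction everywhere over $\QQ(\sqrt{29})$.
\end{proposition}

\proof
The discriminant is $\nu^3t^8(1+t)^6q(t)$, with $q=t-27\nu(1+t)^2$. In every characteristic there are $E_6$-points over $t=0,\infty$ and an $A_5$-point over $t=-1$, to which Lemma \ref{equisingular} applies. Further singularities can only lie over a double root of $q$.

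Using $\varepsilon^4=27\varepsilon^2-1$, we see that $q$ has discriminant $1-108\nu=(1-54\varepsilon^2)^2$. The norm of $1-54\varepsilon^2$ is the prime $1459$. At the resulting prime the double root is $t=1$, and the fiber is the nodal cubic $y^2+xy+y/27=x^3$. Its tangent directions are defined over $\FF_{1459}(\sqrt{-3})=\FF_{1459}$. The critical polynomial is a unit multiple of $q$, which splits over $F$. So Lemma \ref{palindrome} applies.
\qed

\section{The Kuga--Satake representation}
\label{kuga satake}

Throughout this section, $X$ is a K3 surface over a number field $F$ with good reduction everywhere. Write $G_F$ for the absolute Galois group and $\chi$ for the $2$-adic cyclotomic character. Fix a polarization over $F$, and let $\Pi\subset H^2(X_\CC,\QQ(1))$ be the primitive part, which has rank $21$. The representation $\Pi\otimes\QQ_2$ is unramified at odd primes and crystalline at the primes over $2$. For models that are algebraic spaces, see \cite{CLL}, Section 2.

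\begin{proposition}
\label{representation}
There is a finite extension $\Lambda$ of $\QQ_2$, a finite $2$-group $Z\subset\Lambda^\times$, a continuous $G_F$-representation $W\neq0$ over $\Lambda$, and an abelian variety $B$ over a finite extension $F'$ of $F$ with the following properties:
\begin{enumerate}
\item The inertia groups at odd primes act on $W$ by scalars from $Z$.
\item At each $\pp\mid2$, every stable lattice in $W$ is the Tate module of a $2$-divisible group over $\O_{F_\pp}$.
\item Over $F'$, a direct sum of copies of $W$ is isomorphic to $V_2(B)\otimes\Lambda$.
\item The Hodge structure $\Pi$ embeds into $\End(H_1(B_\CC,\QQ))$.
\end{enumerate}
\end{proposition}

\proof
The Kuga--Satake construction gives an abelian variety $B$ of dimension $2^{19}$ over some $F'$, with an action of the even Clifford algebra $C$ of $\Pi$. It comes with an isomorphism of algebras $C^+(\Pi)\simeq\End_C(H_1(B_\CC,\QQ))$ that respects Hodge structures and, $2$-adically, the action of $G_{F'}$ (\cite{Deligne}, Section 6 and \cite{Andre}, Section 1.7). As $\Pi\simeq\bigwedge^{20}\Pi$ occurs in $C^+(\Pi)$, we get (iv). If $\Lambda$ splits $C$, then $V_2(B)\otimes\Lambda=W_0^{\oplus1024}$, where $\dim W_0=1024$ and $\End(W_0)=C^+(\Pi\otimes\Lambda)$. Moreover, $\chi^{-512}\det W_0$ has finite order.

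The whole group $G_F$ acts on the algebra $C^+(\Pi\otimes\Lambda)$, which gives a homomorphism $G_F\to\PGL(W_0)$. By Tate's theorem $H^2(G_F,\QQ/\ZZ)=0$, it lifts to a linear representation $W$ after enlarging $\Lambda$, see \cite{Patrikis}. Every continuous character $G_F\to\bar\QQ_2^\times$ is the product of a $1024$-th power and a character of finite $2$-power order. After twisting, we may thus assume that $\chi^{-512}\det W$ has finite $2$-power order. Then $W$ and $W_0$ differ over $F'$ by a character of finite order, and enlarging $F'$ gives (iii). Inertia at odd primes acts trivially on $\End(W)$, hence by scalars on $W$, and taking determinants gives (i).

Let $\pp\mid2$. By (iii), $W$ is potentially semistable at $\pp$, and $\End(W)$ is crystalline. So the Weil--Deligne representation of $W$ has trivial monodromy operator, and inertia acts on it by a scalar character, again of $2$-power order. This character is invariant under Frobenius, so it corresponds to a character of $\O_{F_\pp}^\times$. By class field theory, there is a character of $G_F$ of finite $2$-power order with these restrictions for all $\pp\mid2$.

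Twisting by its inverse preserves (i) and (iii), after enlarging $Z$ and $F'$. It makes $W$ crystalline at all $\pp\mid 2$, with the Hodge--Tate weights of a Tate module. By \cite{Kisin}, Corollary 2.2.6, such a representation comes from a $2$-divisible group. The same then holds for each stable lattice.
\qed

\medskip
By (iii) and the Weil bounds, no non-zero subquotient of $W$ or of $W(-1)$ has finite image. Also, $G_F$ does not act on $W$ by scalars, since $V_2(B)$ has two different Hodge--Tate weights. Note that $W^\vee(1)$ satisfies (i)--(iii) as well.

\begin{definition}
A finite Galois extension $F\subset L$ is \emph{moderate} if it is unramified at all odd finite primes, and for each $\pp\mid2$ the upper ramification groups of index $>2e_\pp-1$ are trivial. Here $e_\pp$ is the absolute ramification index.
\end{definition}

Let $\O\subset\Lambda$ be the ring of integers, $\varpi$ a uniformizer, and $T\subset W$ a stable $\O$-lattice. Let $\shR\subset\End_\O(T)$ be the $\O$-algebra generated by the image of $G_F$. Consider a subquotient of some $T^{\oplus n}$ that is killed by $\varpi$, such as $T/\varpi T$ or $\shR/\varpi\shR$. The group $Z$ acts trivially on it, and at each $\pp\mid2$ it extends to a finite flat group scheme killed by $2$. By Fontaine's bound (\cite{Fo85}, Th\'eor\`eme A), \emph{its splitting field is moderate}.

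We say that $W$ is \emph{abelian} if the ring $\shR$ is commutative. By Nakayama's Lemma, this holds if the $\O$-algebra $\shR/\varpi\shR$ is generated by one element. In particular:

\begin{lemma}
\label{cyclic}
If all moderate extensions of $F$ are cyclic, then $W$ is abelian.
\end{lemma}

The splitting condition in the next result is close to the hypotheses used in \cite{BK} for abelian varieties.

\begin{proposition}
\label{pro-two}
Suppose that $F$ has odd narrow class number, and that all its moderate extensions have $2$-power degree.
\begin{enumerate}
\item If there is only one prime $\pp$ over $2$, then $e_\pp\geq2$.
\item Suppose there is only one prime $\pp$ over $2$, with $e_\pp=2$. Then $F$ has a quadratic extension whose discriminant divides $\pp^2$. If there is only one, $W$ is abelian.
\item Suppose there are exactly two primes over $2$, both unramified, and that neither splits in any moderate quadratic extension. Then $W$ is abelian.
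\end{enumerate}
\end{proposition}

\proof
The group $G$ generated by $Z$ and the image of $G_F$ acts on $T/\varpi T$ through a $2$-group, so it is a pro-$2$ group. Choose an inertia group $I_\pp$ for each $\pp\mid2$. Then \emph{$G$ is topologically generated by $Z$ and the $I_\pp$}. Otherwise it would have a quotient of order two killing all of them, which gives a quadratic extension unramified at all finite primes. The same applies to $W(-1)$ and $W^\vee(1)$.

Suppose there is only one prime $\pp$ over $2$. The subspace $W^0$ coming from the connected part of the $2$-divisible group is stable under $I_\pp$ and $Z$, hence under $G$. On $W/W^0$ the group $G$ acts through $Z$, so $W=W^0$. The same holds for $W^\vee(1)$. Thus all finite flat subquotients are connected with connected dual. Since $G$ is a pro-$2$ group, there are such subquotients of order two. By \cite{TO} they have the coordinate ring $\O_{F_\pp}[x]/(x^2-ax)$, where $ab=2$ and $a,b\in\pp$. This gives (i).

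For (ii), let $\nn$ be the maximal ideal of the local ring $\shR/\varpi\shR$. The map $g\mapsto g-1$ is a homomorphism $G\to\nn/\nn^2$, and its image spans $\nn/\nn^2$ over $\O/\varpi\O$. Composing with an $\FF_2$-linear form gives a quadratic character, which is the extension class of a subquotient of $\shR/\varpi\shR$ of order four.

The flat model of this subquotient at $\pp$ is an extension of two group schemes as above, now with $\val_\pp(a)=1$. Its fiber over the non-zero section of the quotient is a torsor under the subgroup, and thus has discriminant $\pp^2$. The generic fiber of this torsor is the quadratic algebra defined by our character, whose discriminant therefore divides $\pp^2$. If there is no such quadratic field, then $\nn=0$ and $\shR=\O$, so $G_F$ acts by scalars, contradiction. If there is only one, then $\nn/\nn^2$ has dimension at most one, and $W$ is abelian.

It remains to prove (iii). Write $I_i\subset D_i$, $i=1,2$, for the chosen inertia and decomposition groups. Since $e_{\pp_i}=1$, group schemes of order two are \'etale or multiplicative, so the $2$-divisible groups are ordinary. Hence there are saturated $D_i$-stable submodules $T_i\subset T$ such that $I_i$ acts by $\chi$ on $T_i$ and trivially on $T/T_i$.

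Let $W_i$ be the span of $T_i$. Then $W_1+W_2$ and $W_1\cap W_2$ are $G$-stable. The actions on $W/(W_1+W_2)$ and on $(W_1\cap W_2)(-1)$ factor through $Z$, so $W=W_1\oplus W_2$. Replacing $T$ by the stable lattice $T_1\oplus T_2$, the elements $\sigma\in I_1$ and $\tau\in I_2$ act as
$$
\begin{pmatrix}\chi(\sigma)&b(\sigma)\\0&1\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}1&0\\c(\tau)&\chi(\tau)\end{pmatrix}.
$$
If $b$ and $c$ vanish, then $W$ is abelian. Seeking a contradiction, assume $b\neq0$. After replacing $T_1$ by some $\varpi^nT_1$ with $n\geq0$, the lattice is still stable and $b$ is non-zero modulo $\varpi$.

On $\bar T=T/\varpi T$, the operators $\sigma-1$ and $\tau-1$ are homogeneous for the decomposition $\bar T_1\oplus\bar T_2$. They generate the augmentation ideal $J$, which acts nilpotently. So $N=\bar T/J^2\bar T$ inherits a decomposition $N_1\oplus N_2$, and $JN\neq0$. After exchanging the indices if necessary, there is $v\in N_2$ that is moved by $I_1$.

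The map $\phi(g)=(g-1)v$ is a non-zero homomorphism $G\to JN$. It takes values in $N_1$, because it does so on the generators. For $g\in D_2$ we also have $\phi(g)\in N_2$, hence $\phi(g)=0$. Composing with a suitable $\FF_2$-linear form gives a moderate quadratic extension in which $\pp_2$ splits, contradiction.
\qed

\begin{lemma}
\label{abelian case}
If $W$ is abelian, then $F$ contains a CM field. If the largest CM subfield is an imaginary quadratic field $K$, then $X$ has geometric Picard number $20$ and complex multiplication by $K$.
\end{lemma}

\proof
By \cite{Faltings}, $W$ is semisimple, so it becomes a sum of characters after enlarging $\Lambda$. These are Hodge--Tate, and thus come from algebraic Hecke characters (\cite{Serre}, Chapter III). By Proposition \ref{representation} (iii), their infinity types are CM types of $F$. Any such type is lifted from the largest CM subfield, which gives the first assertion.

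If this subfield is $K$, each character agrees on an open subgroup with one of the two characters in $V_2(E)\otimes\Lambda$, where $E$ is an elliptic curve with complex multiplication by $K$. By \cite{Faltings}, $B$ is geometrically isogenous to a power of $E$. So $\End(H_1(B_\CC,\QQ))$ is a sum of trivial Hodge structures and of copies of one irreducible structure of rank two with endomorphism field $K$. The transcendental part of $\Pi$ must be the latter.
\qed

\section{Moderate extensions of small fields}
\label{moderate}

We now verify the hypotheses of the previous section, using discriminant bounds and class field theory in the manner of \cite{Fo85} and \cite{Sch03}.

Moderate extensions are stable under composita, and also under conjugation if $F$ is Galois over $\QQ$. An extension $F(\sqrt a)$ is moderate if and only if $a$ has even valuation at all primes. If $F$ has class number one, these are the extensions $F(\sqrt u)$ with $u$ a unit. The different of a moderate extension $L$ has valuation $<2e_\pp$ at $\pp\mid2$, so the root discriminants satisfy $\rd(L)<4\rd(F)$.

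On the other hand, a totally imaginary field of degree $n$ satisfies the unconditional bound $\log\rd\geq\gamma+\log(4\pi)-6.8605\,n^{-2/3}$ of Odlyzko and Poitou \cite{Poitou}. This gives:
\begin{equation}
\label{odlyzko}
\begin{array}{lllllllll}
\toprule
n\geq&12&18&24&36&72&120&336&720\\
\rd>&6.0&8.2&9.8&11.9&15.0&16.8&19.4&20.5\\
\bottomrule
\end{array}
\end{equation}

\begin{proposition}
\label{two-extensions}
For $F=\QQ(\zeta_{12})$, and for $F=\QQ(\sqrt d)$ with $d\in\{\pm2,5,-7,13,17\}$, every moderate extension has $2$-power degree.
\end{proposition}

\proof
We may assume that the moderate extension $L$ is Galois over $\QQ$ and contains the field $M$ in the following table, where $\varepsilon$ is a fundamental unit. The last column comes from \eqref{odlyzko}.
$$
\begin{array}{lllll}
\toprule
F&M&[M:\QQ]&4\rd(F)<&[L:\QQ]<\\
\midrule
d=\pm2,-7&F(i)&4&11.4&36\\
\QQ(\zeta_{12})&\QQ(\zeta_{24})&8&13.9&72\\
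d=5,13&F(i,\sqrt\varepsilon)&8&14.5&72\\
d=17&F(i,\sqrt\varepsilon)&8&16.5&120\\
\bottomrule
\end{array}
$$
Thus $[L:M]\leq14$ for $d=17$, and $[L:M]\leq8$ otherwise. Suppose the solvable group $\Gamma=\Gal(L/\QQ)$ is not a $2$-group, and let $L_0\supset M$ be the maximal Galois $2$-extension of $\QQ$ in $L$. After shrinking $L$, we have $\Gamma=A\rtimes\Gamma_0$, where $\Gamma_0=\Gal(L_0/\QQ)$ and $A$ is an irreducible $\FF_p[\Gamma_0]$-module with $p$ odd. The inertia groups in $\Gamma$ at odd primes have order at most two.

If $A$ is not cyclic, then $|A|=9$ and $d=17$ and $L_0=M$. The field $M$ has root discriminant $2\sqrt{17}$ and ramification index two over $2$. Since $L$ is tame over $M$, we get $\rd(L)<2\sqrt{17}\cdot\sqrt2<12$. This contradicts $[L:\QQ]=72$.

So $A$ is cyclic, and $\Gamma_0$ acts through a character $\alpha$. We claim that $\alpha^2=1$. For odd $d$, the conductor of $\alpha$ divides $4d$ and all its inertia groups have order at most two, which gives the claim. In the other cases $p\leq7$, and $p=5$ forces $L_0=M$, which has elementary abelian Galois group.

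The quotient $A\rtimes\alpha(\Gamma_0)$ now gives a cyclic extension of degree $p$, unramified outside $2$, of $\QQ$ or of a quadratic field. The latter is a subfield of $\QQ(i,\sqrt d)$ for odd $d$, and of $\QQ(\zeta_{24})$ otherwise. All these fields have class number $1$, $2$ or $4$. Their residue fields over $2$ equal $\FF_2$, except for $\QQ(\sqrt5)$, $\QQ(\sqrt{13})$ and $\QQ(\sqrt{-3})$, where the units surject onto $\FF_4^\times$. By class field theory, no such extension exists.
\qed

\begin{proposition}
\label{cyclic fields}
For the quadratic fields $K$ with $d_K\in\{-7,-8,-11,-19\}$, every moderate extension is cyclic.
\end{proposition}

\proof
In the first two cases the Galois group is a $2$-group, and $K(i)$ is the only moderate quadratic extension. So the group is cyclic.

In the other two cases, let $\theta$ be a root of $T^3+2T^2-2$ or of $T^3-2T-2$, respectively. These polynomials have discriminants $-44$ and $-76$. Then $H=K(\theta)$ is cyclic of degree three over $K$ and ramified only at $2$. It has a single prime $\PPP$ over $2$, with residue field $\FF_4$ and uniformizer $\theta$, and $1+\theta$ is a unit. Let $L$ be a moderate extension containing $H(i)$. We show $L=H(i)$, which is cyclic of degree six over $K$.

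Since $\rd(H)=2^{2/3}|d_K|^{1/2}<6.92$, the class number of $H$ is at most two by \eqref{odlyzko}. If it were two, the Hilbert class field would be cyclic of degree six over $K$, and would contain an unramified quadratic extension of $K$. So it is one. The ray class field modulo $\PPP$ is then totally and tamely ramified over $K$, hence cyclic of conductor $2$ over $K$, hence equal to $H$. Thus the units of $H$ surject onto $\FF_4^\times$.

Write $U^n$ for the higher unit groups at $\PPP$. The conjugates of $1+\theta$ generate $U^1/U^2$, their squares generate $U^2/U^3$, and $-1$ is non-trivial in $U^3/U^4$. So the ray class group modulo $\PPP^4$ has order at most two. Since $H/K$ is tame of degree three, the upper ramification groups of $L/H$ vanish for indices $>3$. Abelian subextensions thus have conductor dividing $\PPP^4$, and the maximal one is $H(i)$.

It follows that $\Gamma'=\Gal(L/H(i))$ has no quotient of order two, because a $2$-group with cyclic abelianization is cyclic. The prime $\PPP$ ramifies in $H(i)$, so the residue field remains $\FF_4$. Hence an abelian quotient of $\Gamma'$ of odd order gives an unramified extension. But $\rd(H(i))\leq2^{2/3}\rd(H)<11$, so $H(i)$ has class number at most two. Thus $\Gamma'$ is perfect. Finally, $4\sqrt{19}<17.5$ gives $[L:\QQ]<720$. So $|\Gamma'|<60$, and $\Gamma'$ is trivial.
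\qed

\begin{proposition}
\label{twenty-three}
The Hilbert class field $H$ of $\QQ(\sqrt{-23})$ satisfies all assumptions of Proposition \ref{pro-two} (iii).
\end{proposition}

\proof
The field $H$ is the splitting field of $T^3-T-1$. It has two primes over $2$, both unramified with residue field $\FF_8$. Since $\rd(H)=\sqrt{23}<6$, its class number is one. Adjoining the square roots of all units gives a moderate extension $M$ of degree $48$ over $\QQ$.

Let $L\supset M$ be moderate and Galois over $\QQ$. From $4\sqrt{23}<19.2$ we get $[L:M]\leq6$. If $\Gal(L/H)$ is not a $2$-group, its smallest normal subgroup $A$ with $2$-group quotient is cyclic of order three or five. The group $\Gal(L/\QQ)$ acts on $A$ through a character. As in the proof of Proposition \ref{two-extensions}, this character belongs to a subfield of $\QQ(i,\sqrt{-23})$. So $A$ is central in $\Gal(L/H(i))$, hence a direct factor.

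The resulting cyclic extension of $H(i)$ is unramified, because $|A|$ is prime to $|\FF_8^\times|$. But $\rd(H(i))=2\sqrt{23}<9.8$, so $H(i)$ has class number one, contradiction.

Fix a prime $\pp\mid2$. The homomorphism $\O_H^\times\to\FF_8$, $u\mapsto(u^7-1)/2$, kills every unit that is a square at $\pp$. It sends $-1$ to $1$. A root $\theta$ of $T^3-T-1$ satisfies $\theta^7=1+2(\theta^2+\theta)$, so the images of the three roots span the plane of elements of trace zero. The map is thus surjective. Since $\O_H^\times$ has eight square classes, its kernel consists of squares. So $\pp$ splits in no moderate quadratic extension.
\qed

\begin{theorem}
\label{non-existence}
The category $\MK(\O_F)$ is empty for $F=\QQ(\zeta_{12})$, for $F=\QQ(\sqrt d)$ with $d\in\{2,5,13,17\}$, and for the cubic field of discriminant $-23$. If $K$ is quadratic with $d_K\in\{-7,-8,-11,-19,-23\}$, every K3 surface over $K$ with good reduction everywhere has geometric Picard number $20$ and complex multiplication by $K$.
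\end{theorem}

\proof
All fields in the first assertion have narrow class number one, and their moderate extensions have $2$-power degree. For the cubic field $F$ this follows from Proposition \ref{twenty-three}, because $H/F$ is quadratic and unramified over $2$. We now apply Proposition \ref{pro-two}.

In the cubic field and for $d=5,13$, the prime $2$ is inert, which contradicts part (i).

Suppose $F=\QQ(\zeta_{12})$ or $F=\QQ(\sqrt2)$. A quadratic extension with discriminant dividing $\pp^2$ has the form $F(\sqrt u)$, where the unit $u$ is a square modulo $\pp^2$. Otherwise a local generator of the form $\sqrt u-a$ is Eisenstein, and the discriminant is $4$. In the first case, write $\zeta_{12}=i\omega$ and $\pi=i-1$. Modulo $\pp^2$ and squares, the units $i$ and $1-\zeta_{12}$ become $1+\pi$ and $1+\omega^2\pi$, which are independent. Since there are only four square classes of units, no such extension exists, contradicting part (ii). In the second case only $u=-1$ qualifies, so $W$ is abelian. This contradicts Lemma \ref{abelian case}.

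For $d=17$, the units $-1$ and $\pm(4+\sqrt{17})$ are congruent to $3$, $5$ or $7$ modulo $8$ under both $2$-adic embeddings. So part (iii) applies, and we again contradict Lemma \ref{abelian case}.

The second assertion follows from Lemma \ref{abelian case}. For $d_K\neq-23$, the representation $W$ is abelian by Proposition \ref{cyclic fields} and Lemma \ref{cyclic}. For $d_K=-23$, we base-change to $H$, whose largest CM subfield is $K$, and use Proposition \ref{twenty-three}.
\qed

\section{Singular K3 surfaces over imaginary quadratic fields}
\label{singular}

In this final section we deal with the surfaces left over by Theorem \ref{non-existence}. Let $K$ be a quadratic field with $d=d_K\in\{-7,-8,-11,-19,-23\}$, and $X$ a K3 surface over $K$ with good reduction everywhere. Write $N=\NS(X_{\bar K})$, and let $T_X$ be the transcendental lattice. Then $T_X\otimes\QQ$ is one-dimensional over $K$.

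We use the main theorem of complex multiplication for K3 surfaces, due to Rizov \cite{Rizov}, see also \cite{Valloni}. With a suitable normalization of the Artin map, it says that a finite id\`ele $s$ acts on $T_X\otimes\hat\ZZ$ as multiplication by $u(s)\,\bar s/s$, for a unique $u(s)\in K^\times$ of norm one. The map $u$ is a homomorphism, with $u(s)=s/\bar s$ for $s\in K^\times$. By good reduction, inertia at a prime not dividing $\ell$ acts trivially on $T_X\otimes\ZZ_\ell$. Hence $u$ is trivial on $\hat\O_K^\times$.

\begin{proposition}
\label{discriminant form}
We have $d\neq-23$, and $G_K$ acts trivially on $N$. Either $T_X$ is given by the principal binary form of discriminant $d$, or $d=-7$ and $T_X$ has Gram matrix $\left(\begin{smallmatrix}2&0\\0&14\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}4&2\\2&8\end{smallmatrix}\right)$.
\end{proposition}

\proof
Let $\mathfrak a$ be the ideal of $s$. Since $u(s)\bar s/s$ preserves a lattice, $u(s)$ generates $\mathfrak a/\bar{\mathfrak a}$. So the class group is killed by two, which excludes $d=-23$.

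The remaining fields have class number one, hence no unramified extensions, by Proposition \ref{cyclic fields}. So $G_K$ acts trivially on $N$, and therefore on $T_X^\vee/T_X\simeq N^\vee/N$.

The quadratic form on $T_X$ is $m$ times a primitive form of discriminant $f^2d$, for some $m,f\geq1$. Then $T_X$ is an invertible module over the order $\O_f$ of conductor $f$, and $T_X^\vee/T_X\simeq\O_f/mf\sqrt d\,\O_f$. Triviality of the action gives $s-\bar s\in mf\sqrt d\,\hat\O_K$ for all $s\in\hat\O_K^\times$. Write $\O_K=\ZZ[\omega]$ and $s=a+b\omega$. The condition becomes $mf\mid b$.

For each prime $p$ there is a unit in $\O_K\otimes\ZZ_p$ with $b=1$, unless $p=2$ splits, in which case there is one with $b=2$. So $mf=1$, or $d=-7$ and $mf=2$. All orders that occur have class number one, and the assertion follows.
\qed

\begin{proposition}
\label{frobenius root}
We have $d=-7$, and $T_X$ has Gram matrix $\left(\begin{smallmatrix}4&2\\2&8\end{smallmatrix}\right)$.
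\end{proposition}

\proof
Otherwise $T_X$ is given by the principal form of discriminant $-7$, $-8$, $-11$, $-19$ or $-28$. Write $K=\QQ(\sqrt{-p})$ with $p$ prime, and let $X_0$ be the reduction at $\pp=(\sqrt{-p})$. The id\`ele with component $\sqrt{-p}$ at $\pp$ and $1$ elsewhere differs from the principal id\`ele $\sqrt{-p}$ by a unit, so $u$ sends it to $-1$. Thus Frobenius at $\pp$ acts on $T_X\otimes\ZZ_\ell$ by $-1$ for $\ell\neq p$, and it acts trivially on $N$.

By the Tate conjecture for K3 surfaces over finite fields (see \cite{IIK} for all characteristics), $N_0=\NS(X_0\otimes\bar\FF_p)$ has rank $22$. It is therefore $p$-elementary of discriminant $-p^{2\sigma}$ with $\sigma\geq1$ (\cite{Artin}, see also \cite{Huybrechts}, Chapter 17). Let $T_0$ be the orthogonal complement of $N$ in $N_0$. Then $T_0\otimes\ZZ_\ell\simeq T_X\otimes\ZZ_\ell$ for $\ell\neq p$, and Frobenius acts on $T_0$ by $-1$.

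It suffices to find $\delta\in T_0$ with $\delta^2=-2$. Indeed, exactly one of $\pm\delta$ is then effective by Riemann--Roch. But Frobenius preserves effectivity and exchanges these classes, contradiction.

By \cite{SI} we have $N\simeq U\oplus E_8(-1)^{\oplus2}\oplus T_X(-1)$. So $N_0\simeq U\oplus E_8(-1)^{\oplus2}\oplus L(-1)$, where $L\supset T_X$ is even, positive definite and $p$-elementary, of rank four and discriminant $p^2$ or $p^4$. Moreover, $T_0(-1)$ is the orthogonal complement of $T_X$ in $L$.

Suppose $p=2$. Then $L$ is $D_4$ or $A_1^{\oplus4}$, and $T_X=\langle2\rangle\oplus\langle4\rangle$. In both lattices the orthogonal complement of a root is $A_1^{\oplus3}$. Every vector of norm four in the latter is orthogonal to a root, which gives $\delta$.

Suppose $p$ is odd. The lattice $T_X\otimes\ZZ_p$ has an orthogonal basis $v_0,v_1$ whose norms have valuations $0$ and $1$. The complement of $v_0$ in $L\otimes\ZZ_p$ is $p$-elementary of rank three, so it has a diagonal form with valuations $0,1,1$. The first coordinate of $v_1$ is then divisible by $p$, so $v_1$ splits off orthogonally as well.

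Hence the determinant of $T_0$ has valuation one at $p$. Together with the isometries at $\ell\neq p$, this shows that $T_0(-1)$ is given by a primitive form with the same discriminant as $T_X$. The class number is one, so $T_0(-1)\simeq T_X$, and this lattice contains a root.
\qed

\begin{theorem}
\label{uniqueness}
Up to isomorphism, there is exactly one K3 surface over $K=\QQ(\sqrt{-7})$ with good reduction everywhere, namely the Kummer surface of $E\times E$ with $j(E)=-3375$.
\end{theorem}

\proof
This surface is the case $h=-1$ of Theorem \ref{ramification criterion}. Let $X$ and $X'$ be two surfaces with good reduction everywhere. By Proposition \ref{frobenius root} and \cite{SI}, there is an isomorphism $\phi$ between them over $\bar K$.

For $\sigma\in G_K$, the automorphism $\phi^{-1}\circ{}^\sigma\phi$ acts trivially on $N$, by Proposition \ref{discriminant form}. It thus acts trivially on $T_X^\vee/T_X$, a group of order $28$. On $T_X$ it acts by an element of $\O_K^\times=\{\pm1\}$, which must be $+1$. An automorphism of a K3 surface that acts trivially on cohomology is the identity. So $\phi$ is defined over $K$.
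\qed

\begin{theorem}
\label{classification}
Let $F$ be a number field with $|d_F|\leq30$. Then $\MK(\O_F)\neq\varnothing$ if and only if $F$ is quadratic with $d_F\in\{-7,-15,-20,21,-24,24,28,29\}$.
\end{theorem}

\proof
The fields in question are $\QQ$, nineteen quadratic fields, and the cubic field of discriminant $-23$. Theorem \ref{ramification criterion} gives existence for $d_F=-7,-15,21,28$. Propositions \ref{three surfaces} and \ref{twenty-nine} give it for $d_F=-20,\pm24,29$.

Theorem \ref{non-existence} excludes the cubic field and $d_F=5,8,13,17$. By base-change, it also excludes the subfields of $\QQ(\zeta_{12})$, which have $d_F=1,-3,-4,12$. The remaining quadratic fields have $d_F=-8,-11,-19,-23$, and are excluded by Proposition \ref{frobenius root}.
\qed

\begin{thebibliography}{99}

\bibitem{Abr} V.\ Abrashkin: Modular representations of the Galois group of a local field, and a generalization of the Shafarevich conjecture. Math.\ USSR Izv.\ 35 (1990), 469--518.

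\bibitem{Andre} Y.\ Andr\'e: On the Shafarevich and Tate conjectures for hyperk\"ahler varieties. Math.\ Ann.\ 305 (1996), 205--248.

\bibitem{Artin} M.\ Artin: Supersingular K3 surfaces. Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 7 (1974), 543--567.

\bibitem{BMP} F.\ Bernasconi, G.\ Martin, Z.\ Patakfalvi: On surfaces with smooth projective models over $\ZZ$. arXiv:2601.13277.

\bibitem{BK} A.\ Brumer, K.\ Kramer: Fields with no everywhere good abelian varieties. arXiv:2603.17708.

\bibitem{CLL} B.\ Chiarellotto, C.\ Lazda, C.\ Liedtke: A N\'eron--Ogg--Shafarevich criterion for K3 surfaces. Proc.\ Lond.\ Math.\ Soc.\ 119 (2019), 469--514.

\bibitem{Comalada} S.\ Comalada: Elliptic curves with trivial conductor over quadratic fields. Pacific J.\ Math.\ 144 (1990), 237--258.

\bibitem{DH} H.\ Davenport, H.\ Heilbronn: On the density of discriminants of cubic fields II. Proc.\ Roy.\ Soc.\ London Ser.\ A 322 (1971), 405--420.

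\bibitem{Deligne} P.\ Deligne: La conjecture de Weil pour les surfaces K3. Invent.\ Math.\ 15 (1972), 206--226.

\bibitem{Faltings} G.\ Faltings: Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern. Invent.\ Math.\ 73 (1983), 349--366.

\bibitem{Fo85} J.-M.\ Fontaine: Il n'y a pas de vari\'et\'e ab\'elienne sur $\ZZ$. Invent.\ Math.\ 81 (1985), 515--538.

\bibitem{Fo93} J.-M.\ Fontaine: Sch\'emas propres et lisses sur $\ZZ$. In: Proceedings of the Indo-French Conference on Geometry, pp.\ 43--56. Hindustan Book Agency, Delhi, 1993.

\bibitem{Huybrechts} D.\ Huybrechts: Lectures on K3 surfaces. Cambridge University Press, 2016.

\bibitem{IIK} K.\ Ito, T.\ Ito, T.\ Koshikawa: CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture. Forum Math.\ Sigma 9 (2021), e29.

\bibitem{Katsura} T.\ Katsura: On Kummer surfaces in characteristic 2. In: Proceedings of the International Symposium on Algebraic Geometry (Kyoto 1977), pp.\ 525--542. Kinokuniya, Tokyo, 1978.

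\bibitem{Kisin} M.\ Kisin: Crystalline representations and $F$-crystals. In: Algebraic geometry and number theory, pp.\ 459--496. Birkh\"auser, Boston, 2006.

\bibitem{LS} C.\ Lazda, A.\ Skorobogatov: Reduction of Kummer surfaces modulo 2 in the non-supersingular case. \'Epijournal G\'eom.\ Alg\'ebrique 7 (2023), Article 10.

\bibitem{LM} C.\ Liedtke, Y.\ Matsumoto: Good reduction of K3 surfaces. Compos.\ Math.\ 154 (2018), 1--35.

\bibitem{Patrikis} S.\ Patrikis: Variations on a theorem of Tate. Mem.\ Amer.\ Math.\ Soc.\ 258 (2019).

\bibitem{Poitou} G.\ Poitou: Sur les petits discriminants. S\'eminaire Delange--Pisot--Poitou 18 (1976/77), Exp.\ 6.

\bibitem{Rizov} J.\ Rizov: Complex multiplication for K3 surfaces. arXiv:math/0508018.

\bibitem{Sch03} R.\ Schoof: Abelian varieties over cyclotomic fields with good reduction everywhere. Math.\ Ann.\ 325 (2003), 413--448.

\bibitem{Sch25} R.\ Schoof: Abelian varieties over real quadratic fields with good reduction everywhere, 2025.

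\bibitem{Schroeer} S.\ Schr\"oer: K3 surfaces over small number fields and Kummer constructions in families. arXiv:2506.14732.

\bibitem{Schuett} M.\ Sch\"utt: $\QQ_\ell$-cohomology projective planes and singular Enriques surfaces in characteristic two. arXiv:1703.10441.

\bibitem{Serre} J.-P.\ Serre: Abelian $\ell$-adic representations and elliptic curves. Benjamin, New York, 1968.

\bibitem{SI} T.\ Shioda, H.\ Inose: On singular K3 surfaces. In: Complex analysis and algebraic geometry, pp.\ 119--136. Iwanami Shoten, Tokyo, 1977.

\bibitem{TO} J.\ Tate, F.\ Oort: Group schemes of prime order. Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 3 (1970), 1--21.

\bibitem{Valloni} D.\ Valloni: Complex multiplication and Brauer groups of K3 surfaces. arXiv:1804.08763.

\end{thebibliography}

\end{document}
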